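\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hyp}[thm]{Hypothesis}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Zp}{\mathbb{Z}[1/p]}
\newcommand{\Ql}{\mathbb{Q}_{\ell}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spec}{\mathrm{Spec}\,}

\begin{document}

\title{\textbf{Toric varieties and linear actions up to Frobenius}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this work we use tame monodromy to solve two rigidity problems for perfect schemes in characteristic $p$. The first is the isomorphism problem for toric varieties: two toric varieties, not necessarily normal or affine, have isomorphic perfections if and only if their fans and monoids become isomorphic once $p$ is inverted. The second is the analogue of de Rham's similarity problem: two linear representations of a finite group of order prime to $p$ have equivariantly isomorphic perfections if and only if their irreducible summands agree up to Frobenius twists. We work out the cases of cyclic quotient singularities, weighted projective spaces and toric perfectoid algebras.
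\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this work is to determine what a toric variety in characteristic $p$ remembers of its combinatorics when it is known only up to \emph{universal homeomorphism}. This amounts to knowing its perfection, the scheme obtained by extracting all $p$-power roots of all functions (see \cite[Lem. 3.8]{bs}). The perfection of a monoid algebra $k[P]$ is $k[P[1/p]]$, so the most one can hope to recover is the monoid $P[1/p]$. We show that it can indeed be recovered. The main step is a theorem on finite group actions: although a perfect scheme has no tangent vectors, the eigenvalues of an automorphism at a smooth fixed point remain defined, each one up to Frobenius.

\begin{center} \textit{Two rigidity problems} \end{center}

The isomorphism problem asks whether a commutative monoid is determined by its algebra. Demushkin \cite{dem} solved it for normal affine toric varieties and Gubeladze \cite{gu} for all finitely generated, cancellative, torsion-free monoids. Berchtold \cite{be} treated non-affine normal toric varieties by lifting isomorphisms to homogeneous coordinates, an idea that we also use. In a neighbouring direction, Coulembier and Williamson \cite{cw} classified the perfections of reductive groups by root data over $\Zp$; there the group law is part of the data.

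The classical arguments rest on tangent spaces, or on the conjugacy of maximal tori in algebraic groups. Neither is available for a perfect scheme. Every maximal ideal equals its square, and an automorphism such as $(x,y)\mapsto (x+y^{2/p},y)$ has no derivative for $p>2$. Our first result is the following.

\begin{thm}\label{A}
Let $X$ and $X'$ be toric varieties over an algebraically closed field $k$ of characteristic $p$, not necessarily normal. Their perfections are isomorphic as $k$-schemes if and only if there is an isomorphism between their character lattices tensored with $\Zp$ which identifies the fans, and identifies the monoids $P[1/p]$ of the corresponding affine charts.
\end{thm}

Equivalently, if there is a universal homeomorphism $X\to X'$, then there is a monomial one.

Quotients of affine space by finite diagonal groups already lead to the second problem. De Rham proved, by means of Reidemeister torsion, that rotations of a sphere which are conjugate by a diffeomorphism are linearly conjugate \cite{dr}. Cappell and Shaneson showed that linear actions of a finite group can be conjugate by a homeomorphism without being isomorphic \cite{cs}. For universal homeomorphisms there is an obvious source of non-linear similarities, the Frobenius map $V\to V^{(p)}$, which may be applied to each summand separately. It accounts for all of them.

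\begin{thm}\label{B}
Let $G$ be a finite group.
\begin{enumerate}
\item Let $f:X\to X'$ be an equivariant universal homeomorphism of $G$-varieties over $k$. Let $o$ be a fixed point such that $X$ is smooth at $o$ and $X'$ is smooth at $f(o)$. The composition factors of the two tangent representations can be matched so that corresponding factors are Frobenius twists of one another.
\item If $p\nmid |G|$, two representations of $G$ have equivariantly isomorphic perfections if and only if their irreducible summands can be matched in this way.
\end{enumerate}
\end{thm}

When $f$ has height one, the theorem of Kimura and Niitsuma \cite{kn} provides local coordinates in which $f$ is monomial. We know of no earlier treatment of Theorem \ref{B} in arbitrary height, or of Theorem \ref{A}.

\begin{center} \textit{A substitute for the tangent space} \end{center}

We detect the coordinate axes through the Lefschetz numbers of the tame monodromy of monomials. Three facts make this possible.
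\begin{itemize}
\item These numbers are additive over stratifications and are unchanged by universal homeomorphisms.
\item On a given stratum they are computed, for all functions at once, by finitely many valuations.
\item Among the strata of a coordinate system, only the axes contribute.
\end{itemize}
Given two coordinate systems we stratify by both. Adding up the contributions in the two possible orders gives a bijection between the two sets of axes.

The second fact is a form of A'Campo's formula \cite{ac}, which Sabbah \cite{sa} extended to several functions over $\mathbb{C}$. In the absence of resolution of singularities we obtain it from de Jong's alterations. The argument as a whole is an algebraic counterpart of Milnor's relation between Reidemeister torsion and Alexander polynomials \cite{mi}.

\begin{center} \textit{What is not treated here} \end{center}

The monoids in Theorem \ref{A} are in general not finitely generated, but they are of the special form $P[1/p]$ with $P$ finitely generated. We say nothing about more general monoids. When $p$ divides $|G|$, Theorem \ref{B} gives a necessary condition only. Finally, we classify objects and not morphisms: we do not show that a given universal homeomorphism factors into isomorphisms and monomial maps.

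\bigskip

\textbf{Convention:} The field $k$ is algebraically closed of characteristic $p>0$, and $\ell\neq p$ is a prime. A variety is a reduced separated $k$-scheme of finite type, and points are closed points. We write $\chi_c$ for the $\ell$-adic Euler characteristic with compact supports, and we ignore Tate twists. The prime-to-$p$ part of a positive integer $N$ is denoted $N'$.

\section{Monodromy at a point}

In this section we establish the form of A'Campo's formula that we need. We first treat quotients of normal crossings pairs by finite groups, whose order may be divisible by $p$, and then reduce the general case to this one.

\subsection{Lefschetz functions}

Fix an affine variety $Q$ and a point $o\in Q$, with ideal $\mathfrak{m}\subset\mathcal{O}(Q)$. For $F\in\mathfrak{m}$, let $R\Psi^t_F$ be the tame nearby cycles functor of $F:Q\to\A^1$ above $0$. Fix a topological generator $\rho$ of the tame inertia group of $\A^1$ at $0$.

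\begin{df}
Let $h:Z\to Q$ be a morphism of varieties and $F\in\mathfrak{m}$. The \emph{Lefschetz function} $\Lambda(Z,F)$ is the function
$$s\longmapsto \sum_i(-1)^i\,\mathrm{Tr}\big(\rho^s,\ H^i(R\Psi^t_F\,Rh_!\Ql)_o\big),\qquad s\geq 1.$$
\end{df}

The following properties come from the localisation sequence, the topological invariance of \'etale cohomology, and proper base change.
\begin{enumerate}
\item[(L1)] If $Z_1\subset Z$ is closed, then $\Lambda(Z,F)=\Lambda(Z_1,F)+\Lambda(Z\setminus Z_1,F)$.
\item[(L2)] If $Z_1\to Z$ is a universal homeomorphism, then $\Lambda(Z_1,F)=\Lambda(Z,F)$.
\item[(L3)] Suppose that $Q\to Q_1$ is finite, that $o$ is the only point above its image, and that $F$ comes from $Q_1$. Then $\Lambda(Z,F)$ is the same over $Q$ and over $Q_1$.
\end{enumerate}

For $N\geq1$, let $\langle N\rangle$ be the function of $s$ equal to $N'$ if $N'$ divides $s$, and to $0$ otherwise. The functions $\langle N\rangle$ with $N$ prime to $p$ are linearly independent, by triangularity.

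\subsection{The normal crossings case}

We consider data $(Y,D,H)$ satisfying the following conditions.

\begin{hyp}\label{h1}
\begin{enumerate}
\item $Y$ is a smooth quasi-projective variety, proper over $Q$, and $H$ is a finite group acting on $Y$ over $Q$.
\item $D\subset Y$ is an $H$-stable strict normal crossings divisor.
\item Distinct components of $D$ in the same $H$-orbit are disjoint.
\end{enumerate}
\end{hyp}

Put $Y^\circ=Y\setminus D$, and let $Y_o$ be the fibre above $o$. For a component $E$ of $D$, let $H_E$ be its stabiliser, and let $Y_E$ be the set of points of $Y_o$ lying on $E$ and on no other component. The stabiliser $H_y$ of $y\in Y_E$ acts on the conormal line of $E$ at $y$ by a character $\varepsilon_y$. Its order $e(y)$ is prime to $p$ and is a constructible function of $y$. Let $B_{E,e}\subset Y_E/H_E$ be the locus where $e(y)=e$.

If $\varphi$ is an $H$-invariant unit on $Y^\circ$, then
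\begin{equation}\label{divis}
e(y)\ \text{ divides }\ \ord_E(\varphi)\qquad\text{for all } y\in Y_E .
\end{equation}
Indeed, near $y$ we have $\varphi=vt^N$, with $t$ an equation of $E$ and $v$ a unit, and invariance gives $\varepsilon_y^N=1$.

\begin{lem}\label{snc}
If $F\in\mathfrak{m}$ is invertible on $Y^\circ$, then $\ord_E(F)>0$ whenever $Y_E\neq\emptyset$, and
$$\Lambda(Y^\circ/H,F)=\sum_{E \bmod H}\ \sum_{e}\ \chi_c(B_{E,e})\,\big\langle \ord_E(F)/e\big\rangle ,$$
the sum being over the non-empty $B_{E,e}$.
\end{lem}

\textit{Proof:} Put $N_E=\ord_E(F)\geq0$, and call $E$ vertical if $N_E>0$ and horizontal otherwise. Since $F$ vanishes on $Y_o$, every point of $Y_o$ lies on a vertical component. This gives the first assertion. Let $j:Y^\circ\to Y$ be the inclusion. By proper base change, we have to compute the trace of $\rho^s$ on
$$R\Gamma(Y_o,R\Psi^t_F\,j_!\Ql)^H.$$

We recall the local calculation of \cite[Exp. I, 3.3]{sga}. Let $y\in Y_o$, let $J$ be the set of vertical components through $y$, and let $t_E$, $E\in J$, be their local equations. Write $N$ for the greatest common divisor of these $N_E$, and $C_y$ for the $\mu_{N'}$-torsor of $N'$-th roots of $F$ in the strict henselisation of $Y$ at $y$. Then
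\begin{equation}\label{loc}
(R^q\Psi^t_F\Ql)_y\simeq \Ql^{C_y}\otimes\textstyle\bigwedge^qA_J,\qquad A_J=\Ql^J/\Ql\cdot(N_E)_{E\in J}.
\end{equation}
The isomorphism is given by cup product with the Kummer classes of the $t_E$. The element $\rho$ acts on $C_y$ by a generator of $\mu_{N'}$, and trivially on $A_J$.

No condition on the $N_E$ modulo $p$ is needed here. By purity, extracting all prime-to-$p$ roots of the $t_E$ gives an acyclic cover of the locus $F\neq0$ in the strict henselisation. The components of the tame Milnor fibre are indexed by $C_y$. Each is the quotient of that cover by the kernel of $(N_E)$ on the Kummer group, and this kernel has cohomology $\bigwedge^*A_J$.

On the locus $F\neq0$, resolve $j_!\Ql$ by the constant sheaves on the intersections of horizontal components. Formula (\ref{loc}) applies to each such intersection through $y$, with the same $C_y$ and $A_J$, and the restriction maps are isomorphisms. Hence $R\Psi^t_Fj_!\Ql$ vanishes at $y$ if a horizontal component passes through $y$. At the other points it is given by (\ref{loc}).

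Now stratify $Y_o$ according to the set $J$ of components through a point. Only sets of vertical components matter. On such a stratum, the $q$-th cohomology sheaf is the zeroth one tensored with the constant sheaf $\bigwedge^qA_J$. By Hypothesis \ref{h1} (3), the stabiliser of $J$ fixes every element of $J$, so it acts trivially on $A_J$. If $|J|\geq2$ then $A_J\neq0$, and the alternating sum over $q$ vanishes.

There remains the case $J=\{E\}$. Put $N=N_E$. The sets $C_y$ form a $\mu_{N'}$-torsor $C\to Y_E$ with a commuting action of $H_E$. The contribution of the orbit of $E$ is the trace of $\rho^s$ on $H^*_c(C/H_E,\Ql)$. An element of $C_y$ is a unit times $t_E^{N/N'}$, so $H_y$ acts on $C_y$ through $\varepsilon_y^{N/N'}$, which has order $e(y)$. Above $B_{E,e}$, the group $\mu_{N'}/\mu_e$ therefore acts simply transitively on the fibres of $C/H_E\to Y_E/H_E$.

By \cite[Thm. 3.2]{dl}, the Lefschetz number with compact supports of an automorphism of order prime to $p$ is the $\chi_c$ of its fixed locus. Apply this above locally closed pieces of $B_{E,e}$. The non-trivial elements of $\mu_{N'}/\mu_e$ have trace zero. Averaging over the group then shows that the identity has trace $(N'/e)\chi_c(B_{E,e})$. The contribution of $B_{E,e}$ is thus $\chi_c(B_{E,e})\langle N/e\rangle$. \hfill $\Box$

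\subsection{The general case}

The point of the next statement is that the data $(c_\alpha,\omega_\alpha)$ do not depend on $F$.

\begin{prop}\label{acampo}
Let $Z\to Q$ be a morphism of varieties. There are finitely many integers $c_\alpha$ and homomorphisms $\omega_\alpha:\mathcal{O}(Z)^\times\to\Z$ with the following property. For every $F\in\mathfrak{m}$ which is invertible on $Z$, all the $\omega_\alpha(F)$ are positive and
$$\Lambda(Z,F)=\sum_\alpha c_\alpha\,\langle\omega_\alpha(F)\rangle .$$
\end{prop}

\textit{Preliminary reduction:} We argue by induction on $\dim Z$. By (L1) we may suppose $Z$ integral and affine. Choose a compactification $\overline{Z}$, integral and projective over $Q$.

\medskip

\textit{Proof:} By de Jong's equivariant theorem \cite[7.2, Thm. 7.3]{dj}, there is an alteration $Y\to\overline{Z}$, invariant under a finite group $H$, with the following properties. The extension $k(Y)^H/k(Z)$ is purely inseparable, and $(Y,D,H)$ satisfies Hypothesis \ref{h1}, where $D$ is the inverse image of $\overline{Z}\setminus Z$.

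The morphism $Y^\circ/H\to Z$ is a universal homeomorphism above a dense open subset. By (L1) and (L2),
$$\Lambda(Z,F)=\Lambda(Y^\circ/H,F)+\Lambda(Z_1,F)-\Lambda(Z_2,F),$$
where $Z_1$ and $Z_2$ are varieties over $Z$ of smaller dimension, independent of $F$. The induction hypothesis applies to them. For the first term we use Lemma \ref{snc}, the homomorphisms $\ord_E/e$ being integer-valued by (\ref{divis}). \hfill $\Box$

\section{Rigidity of weights}

We now compare two coordinate systems related by a universal homeomorphism. For the application to toric varieties we must keep track of coordinate subspaces as well as weights.

\subsection{Finite abelian groups}

Throughout this paragraph we make the following assumptions.

\begin{hyp}\label{h2}
\begin{enumerate}
\item $G$ is a finite abelian group of order prime to $p$, with character group $\Gamma$, written additively.
\item $f:X\to X'$ is an equivariant universal homeomorphism of $G$-varieties, $o\in X$ is a fixed point, and $X$ and $X'$ are smooth at $o$ and $f(o)$.
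\item $x_1,\dots,x_n$ are local coordinates at $o$, of weights $\gamma_i\in\Gamma$, and $y_1,\dots,y_n$ are local coordinates at $f(o)$, of weights $\delta_j\in\Gamma$. We also regard the $y_j$ as functions on $X$.
\item $(S_t,S'_t)$ is a finite family of pairs of subsets of $\{1,\dots,n\}$. For each $t$, the sets $\{x_i=0,\ i\in S_t\}$ and $\{y_j=0,\ j\in S'_t\}$ coincide near $o$.
\end{enumerate}
\end{hyp}

\begin{thm}\label{weights}
There is a permutation $w$ such that, for all $i$ and $t$,
$$\delta_{w(i)}\in p^{\Z}\gamma_i\qquad\text{and}\qquad \big(i\in S_t\Longleftrightarrow w(i)\in S'_t\big).$$
\end{thm}

\textit{Proof:} We shrink $X'$ to a stable affine neighbourhood of $f(o)$, and $X$ accordingly. We may suppose that $x:X\to\A^n$ and $y:X'\to\A^n$ are \'etale, and that condition (4) holds everywhere. After removing the components which miss the base points, we may also suppose that all the smooth subvarieties
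$$Y_I=\{x_i=0,\ i\notin I\}\subset X,\qquad Y'_J=\{y_j=0,\ j\notin J\}\subset X'$$
are irreducible.

Let $X_I$ be the set where $x_i\neq0$ exactly for $i\in I$. Let $X_{I,J}\subset X_I$ be the subset where $y_j\neq0$ exactly for $j\in J$. The $X_{I,J}$ with $I,J\neq\emptyset$ partition $X\setminus\{o\}$.

Let $\Gamma_I$ be the subgroup generated by the $\gamma_i$, $i\in I$, and $\Gamma'_J$ the subgroup generated by the $\delta_j$, $j\in J$. An element of $G$ killed by $\Gamma_I$ is an automorphism of the connected \'etale $\A^I$-scheme $Y_I$ fixing $o$, so it is the identity on $Y_I$. The stabiliser of any point of $X_I$ is therefore the annihilator of $\Gamma_I$. The same holds on $X'$, and $f$ is injective. Consequently, if $X_{I,J}\neq\emptyset$, then
\begin{equation}\label{same}
\Gamma_I=\Gamma'_J\qquad\text{and}\qquad \{t:I\cap S_t=\emptyset\}=\{t:J\cap S'_t=\emptyset\}.
\end{equation}

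Take $Q=X/G$, pointed by the image of $o$. Let $L_{I,J}\subset\Z^I\oplus\Z^J$ be the lattice of exponents of the invariant Laurent monomials in $(x_i)_{i\in I}$ and $(y_j)_{j\in J}$. Define $L_I\subset\Z^I$ in the same way. These lattices have finite index. For each non-empty $X_{I,J}$ with $I,J\neq\emptyset$, apply Proposition \ref{acampo} to its image in $Q$. We obtain a finite set $\Omega_{I,J}$ of indices $\alpha$, integers $c_\alpha$, and homomorphisms $\omega_\alpha:L_{I,J}\to\Z$.

Call two linear forms on $L_I$ equivalent if they differ by a factor in $p^{\Z}$, and write $[\omega]$ for the class of $\omega$. Let $d_i$ be the order of $\gamma_i$, and let $\lambda_i$ be the form $a\mapsto a/d_i$ on $L_{\{i\}}=d_i\Z$.

\begin{lem}\label{marginal}
Fix $I\neq\emptyset$. In the free abelian group on the classes of linear forms on $L_I$,
$$\sum_J\sum_{\alpha\in\Omega_{I,J}}c_\alpha\,[\omega_\alpha|_{L_I}]=
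\begin{cases}[\lambda_i]&\text{if } I=\{i\},\\ 0&\text{if } |I|\geq2.\end{cases}$$
\end{lem}

\textit{Proof of the lemma:} Let $a\in L_I\cap\N^I$ be non-zero. Then $x^a$ lies in $\mathfrak{m}$ and is invertible on $X_I$. By (L1),
$$\Lambda(X_I/G,x^a)=\sum_J\sum_{\alpha\in\Omega_{I,J}}c_\alpha\langle\omega_\alpha(a)\rangle .$$
On the other hand, Lemma \ref{snc} applies to $Y=Y_I$, with $H=G$ and $D=\{\prod_{i\in I}x_i=0\}$. Here $Y_o$ is the single point $o$, which lies on $|I|$ components. So the left-hand side is $0$ if $|I|\geq2$, and $\langle\lambda_i(a)\rangle$ if $I=\{i\}$.

All the forms which occur are positive on $(L_I\cap\N^I)\setminus\{0\}$, so they have positive coefficients. For two of them, $\omega$ and $\omega'$, the ratio $\omega(a)/\omega'(a)$ is thus bounded above and below by positive constants. If they are inequivalent, the $a$ for which this ratio belongs to $p^{\Z}$ lie on finitely many hyperplanes. As $L_I\cap\N^I$ is Zariski dense in $\Q^I$, we can choose $a$ so that inequivalent forms take values with different prime-to-$p$ parts. The linear independence of the $\langle N\rangle$ gives the result. \hfill $\Box$ \\

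The same identity holds for fixed $J$ and the coordinates $y_j$. Indeed, by (L2) and (L3) the relevant Lefschetz function can be computed over $X'/G$, where Lemma \ref{snc} applies to $Y'_J$.

We now map both identities to a common group. A \emph{type} is a triple $(\Gamma_0,c,T)$, where $\Gamma_0$ is a subgroup of $\Gamma$, $c:\Gamma_0\to\Q/\Z$ is a homomorphism taken up to multiplication by $p^{\Z}$, and $T$ is a set of indices $t$. An integer-valued form $\omega$ on $L_I$ extends uniquely to a form $\Z^I\to\Q$, and so induces a homomorphism $c:\Gamma_I=\Z^I/L_I\to\Q/\Z$. The type
$$\big(\Gamma_I,\ c,\ \{t:I\cap S_t=\emptyset\}\big)$$
depends only on $[\omega]$. We define types in the same way on the side of the $y_j$.

For $\alpha\in\Omega_{I,J}$, the two restrictions of $\omega_\alpha$ have the same type. For the first and third entries this is (\ref{same}). For the second, both homomorphisms are the one induced by $\omega_\alpha$ on
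$$(\Z^I\oplus\Z^J)/L_{I,J}=\Gamma_I=\Gamma'_J.$$

Consider the sum of these types, with coefficients $c_\alpha$, over all $I$, $J$ and $\alpha$. By Lemma \ref{marginal} it equals
$$\sum_{i=1}^n\big(\Z\gamma_i,\ \gamma_i\mapsto 1/d_i,\ \{t:i\notin S_t\}\big).$$
It also equals the analogous sum formed with the $\delta_j$ and the $S'_t$. Hence some permutation $w$ matches the terms of these two sums. If $j=w(i)$, then $\gamma_i$ and $\delta_j$ generate the same group, and the isomorphism $\gamma_i\mapsto1/d_i$ onto $\frac{1}{d_i}\Z/\Z$ sends $p^e\delta_j$ to $1/d_i$ for some $e$. Thus $\gamma_i=p^e\delta_j$. The third entries give the condition on the $S_t$. \hfill $\Box$

\subsection{Finite groups}

We can now prove the second theorem of the introduction. \\

\textit{Proof of Theorem \ref{B}:} (1) Let $V$ and $W$ be the two tangent representations, with Brauer characters $\chi_V$ and $\chi_W$. Choose $d\geq 1$ with $p^d\equiv1$ modulo $|G|'$. Let $g\in G$ have order prime to $p$. There are local coordinates at $o$ and at $f(o)$ which are eigenvectors for $g$. Theorem \ref{weights}, applied to the group generated by $g$, gives
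$$\sum_{e=0}^{d-1}\chi_V(g^{p^e})=\sum_{e=0}^{d-1}\chi_W(g^{p^e}).$$
So $\bigoplus_eV^{(p^e)}$ and $\bigoplus_eW^{(p^e)}$ have the same composition factors. It follows that each Frobenius orbit of simple modules occurs with the same total multiplicity in $V$ and in $W$.

(2) An equivariant isomorphism of perfections comes from an equivariant universal homeomorphism $V\to W^{(p^e)}$ for $e$ large. The tangent representation of a linear action at any fixed point is the representation itself, so (1) applies. Conversely, the relative Frobenius of each irreducible summand is equivariant and induces an isomorphism of perfections. \hfill $\Box$

\subsection{Gradings}

By passing to finite quotients we obtain a statement for arbitrary gradings.

\begin{cor}\label{graded}
Let $\Gamma$ be a finitely generated $\Zp$-module, and let
$$R=k[x_1^{1/p^\infty},\dots,x_n^{1/p^\infty}]=k[y_1^{1/p^\infty},\dots,y_n^{1/p^\infty}]$$
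be a $\Gamma$-graded perfect polynomial ring with two systems of homogeneous coordinates, of degrees $\gamma_i$ and $\delta_j$. Suppose that $\{x_i=0,\ i\in S_t\}=\{y_j=0,\ j\in S'_t\}$ for a finite family of pairs $(S_t,S'_t)$. Then the conclusion of Theorem \ref{weights} holds in $\Gamma$.
\end{cor}

\textit{Proof:} Let $o$ be the point $y=0$. If $x_i(o)\neq0$, then $x_i$ has a non-zero constant term in the $y_j$, so $\gamma_i=0$; moreover $i$ belongs to no $S_t$. We may therefore replace each $x_i$ by $x_i-x_i(o)$. After raising the $y_j$ to a power of $p$, they are ordinary polynomials in the $x_i$. They then define a universal homeomorphism $\A^n\to\A^n$ preserving the origin.

For $m$ prime to $p$, apply Theorem \ref{weights} to $G=\Hom(\Gamma/m\Gamma,k^\times)$. As there are only finitely many permutations, one of them works for every $m$. It remains to see that if $\delta\in p^{\Z}\gamma+m\Gamma$ for all $m$ prime to $p$, then $\delta\in p^{\Z}\gamma$.

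Finitely generated $\Zp$-modules are residually finite. Applied to the quotients of $\Gamma$ by $\gamma$ and by $\delta$, this shows that $\gamma$ and $\delta$ generate the same submodule. If that submodule is finite, it injects into some $\Gamma/m\Gamma$ and we are done. Otherwise $\delta=\pm p^e\gamma$, and we must exclude the minus sign. Choose a linear form $\Gamma\to\Zp$ sending $\gamma$ to a positive integer $b$ prime to $p$, and take $m=b(p^3-1)$. The minus sign would make $-1$ a power of $p$ modulo $p^3-1$. But these powers are $1$, $p$ and $p^2$, all smaller than $p^3-2$. \hfill $\Box$

\section{Perfect toric varieties}

This section is devoted to Theorem \ref{A}. By a toric variety we mean an integral variety with an action of a torus, having a free dense open orbit and covered by stable affine open subsets. Throughout the section all varieties and tori are replaced by their perfections, without change of notation.

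\subsection{The combinatorial data}

Let $X$ be a perfect toric variety and $\overline{X}$ its normalisation. Let $M$ be the character lattice tensored with $\Zp$, and $\Delta$ the fan of $\overline{X}$. A cone $\sigma\in\Delta$ gives a chart $\Spec k[M_\sigma]$ of $X$, where $M_\sigma=P_\sigma[1/p]\subset M$ for a finitely generated monoid $P_\sigma$.

We write $L_\sigma$ for the group of units of $M_\sigma$; it has finite index in $M\cap\sigma^\perp$. The closed orbit of the chart is $O_\sigma=\Spec k[L_\sigma]$, and its closure in $X$ is denoted $X_\sigma$. Their inverse images in $\overline{X}$ are the orbit $\overline{O}_\sigma=\Spec k[M\cap\sigma^\perp]$ and its closure $\overline{X}_\sigma$.

\begin{lem}\label{data}
\begin{enumerate}
\item An element $m\in M\cap\sigma^\vee$ lies in $M_\sigma$ if and only if it lies in $L_\tau$, where $\tau=\sigma\cap m^\perp$.
\item If $\tau$ is a face of $\sigma$ and $X_\tau$ is normal along $O_\sigma$, then $L_\sigma=L_\tau\cap\sigma^\perp$.
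\end{enumerate}
\end{lem}

\textit{Proof:} For any face $\tau$ of $\sigma$, the monoid $M_\sigma\cap\tau^\perp$ generates the group $L_\tau$ and the cone $\sigma^\vee\cap\tau^\perp$.

(1) The element $m$ is in the relative interior of this cone. If an element of the group of a finitely generated monoid is interior to its cone, all its large multiples belong to the monoid. So $m\in L_\tau$ implies $p^em\in P_\sigma$ for $e$ large. The converse is clear.

(2) The non-normal locus of $\Spec k[M_\sigma\cap\tau^\perp]$ is closed and stable, and misses the closed orbit, so it is empty. Hence $M_\sigma\cap\tau^\perp=L_\tau\cap\sigma^\vee$, and we take units. \hfill $\Box$ \\

By (1), $X$ is determined by $(M,\Delta,(L_\sigma)_{\sigma\in\Delta})$. Theorem \ref{A} is therefore equivalent to the following statement.

\begin{thm}\label{toric}
Suppose that a perfect $k$-scheme $X$ has two toric structures, with data $(M,\Delta,(L_\sigma))$ and $(M',\Delta',(L'_{\sigma'}))$. Then there is an isomorphism $M'\simeq M$ identifying the two fans and the two families of lattices.
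\end{thm}

The rest of the section contains the proof. Objects attached to the second structure carry a prime. We choose a base point in the intersection of the two open orbits, and rescale all characters so that they take the value $1$ there. Let $U$ be the group of units of $\mathcal{O}(\overline{X})$ equal to $1$ at this point. It is the orthogonal of the fan in $M$, and also in $M'$.

\subsection{Homogeneous coordinates}

We recall Cox's construction, after perfection. Let $v_1,\dots,v_n$ be the primitive generators of the rays of $\Delta$, and $D_i\subset\overline{X}$ the corresponding divisors. Choose a retraction $u:M\to U$, and embed $M$ in $U\oplus\Zp^n$ by $m\mapsto(u(m),(\langle m,v_i\rangle)_i)$. Let $\Gamma$ be the cokernel. The ring
$$R=k[U][x_1^{1/p^\infty},\dots,x_n^{1/p^\infty}]$$
is $\Gamma$-graded, and the group $H=\Hom(\Gamma,k^\times)$ acts on $V=\Spec R$. For $\tau\in\Delta$, put $V_\tau=\{x_i=0,\ v_i\in\tau\}$. We use the following facts (see \cite{co} and \cite[\S\S 5.1--5.3]{cls}).

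\begin{enumerate}
\item[(C1)] The function field of $X$ is the field of homogeneous fractions of degree zero. Put $\dv(x^ar)=\sum a_iD_i+\dv(r)$ for $r\in k[M]$. This identifies non-zero homogeneous elements of $R$, up to $R^\times=k^\times\times U$, with effective divisors on $\overline{X}$ with coefficients in $\Zp$. The group $\Gamma$ is the corresponding class group.
\item[(C2)] Let $\widehat{X}\subset V$ be the union of the open sets $\{\prod_{v_i\notin\sigma}x_i\neq0\}$, $\sigma\in\Delta$. There is a good quotient $q:\widehat{X}\to\overline{X}$ by $H$, so each fibre contains exactly one closed orbit. The closed orbits above $\overline{O}_\tau$ make up the open torus of $V_\tau$, whose quotient by $H$ is $\overline{O}_\tau$.
\item[(C3)] If a non-zero homogeneous element $h$ vanishes at $z\in\widehat{X}$, then $q(z)$ lies in the support of $\dv(h)$.
\end{enumerate}

For (C3), note that a component of $\{h=0\}$ is either a coordinate hyperplane or meets the open torus, and the assertion is clear in both cases.

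\begin{prop}\label{cox}
For a suitable retraction $M'\to U$, there is an isomorphism of graded $k[U]$-algebras $R'\simeq R$ which identifies $\widehat{X}'$ with $\widehat{X}$ and $q'$ with $q$.
\end{prop}

\textit{Proof:} Each prime divisor of $\overline{X}$ defines a valuation, normalised in two ways by the two structures. Both have value group $\Zp$, so they differ by a power of $p$. Rescaling identifies the two groups of divisors, compatibly with effective and principal divisors. In particular $\Gamma'=\Gamma$.

Let $y_j\in R$ be a homogeneous element whose divisor is $D'_j$ under this identification. By (C3) it does not vanish at the unit element of the torus of $V$, and we scale it to take the value $1$ there. For $m'\in M'$, (C1) gives
$$\chi^{m'}=u'(m')\prod_jy_j^{\langle m',v'_j\rangle}\qquad\text{with } u'(m')\in U.$$
The map $u'$ is a retraction of $M'$ onto $U$, and we use it to form $R'$.

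Sending the variables of $R'$ to the $y_j$ defines a graded $k[U]$-homomorphism $R'\to R$. After inverting these variables it is the identity on $k[M']$. It therefore sends a non-zero homogeneous element to a non-zero homogeneous element with the same divisor. So it is injective, and by (C1) it is surjective.

Let $z\in\widehat{X}$. The point $q(z)$ lies in the chart of some cone $\sigma'\in\Delta'$, hence outside $D'_j$ for all $v'_j\notin\sigma'$. By (C3) the corresponding $y_j$ do not vanish at $z$, so $z\in\widehat{X}'$. By symmetry $\widehat{X}=\widehat{X}'$. The two quotient maps agree generically, and so everywhere. \hfill $\Box$ \\

From now on $V$ is a single scheme with an action of $H$, and with two coordinate systems $(x_i)$ and $(y_j)$ over $k[U]$.

\subsection{Common orbit closures}

To recover the lattices $L_\sigma$ we use the subvarieties on which the two structures can be compared.

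\begin{df}
A cone $\tau\in\Delta$ is \emph{common} if $X_\tau$ is stable under both tori. In that case $X_\tau=X'_{\tau'}$ for a unique $\tau'\in\Delta'$, which is also called common.
\end{df}

The zero cone is common. For any $\tau$, let $H_\tau$ be the subgroup of the open torus of $V_\tau$ on which the monomials in $L_\tau$ are trivial. It contains the image of $H$, and the quotient is the Galois group of $k(\overline{X}_\tau)/k(X_\tau)$. The $H_\tau$-invariant Laurent monomials on $V_\tau$ are exactly those in $L_\tau$.

\begin{lem}\label{common}
If $\tau$ is common, then $V_\tau=V'_{\tau'}$, and $H_\tau=H'_{\tau'}$ as groups of automorphisms of this scheme.
\end{lem}

\textit{Proof:} By (C2), both subschemes are the closure of the union of the closed orbits above $\overline{O}_\tau\cap\overline{O}{}'_{\tau'}$.

Let $\theta\in H_\tau$. Choose $\theta'\in H'_{\tau'}$ with the same image in the Galois group, and put $\eta=\theta'^{-1}\theta$. This automorphism commutes with $H$ and acts trivially on $k(\overline{X}_\tau)$. Let $y_j$ be a coordinate which is not identically zero on $V_\tau$. The rational function $r=\eta^*y_j/y_j$ is $H$-invariant, so it lies in $k(\overline{X}_\tau)$ and is fixed by $\eta$. Hence $r^my_j=(\eta^m)^*y_j$ is regular for all $m\in\Z$, and $r$ is a unit.

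It follows that $\theta^*y_j=c\,u_j\,y_j$ with $c\in k^\times$ and $u_j\in U$. Now $\theta$ multiplies the elements of $U$ by scalars, and some power $\theta^d$, $d\geq1$, comes from $H$ and so multiplies $y_j$ by a scalar. Thus $u_j^d=1$, and $u_j=1$. So $\theta$ is diagonal in the second coordinate system. As it acts trivially on $k(X_\tau)$, it belongs to $H'_{\tau'}$. We conclude by symmetry. \hfill $\Box$ \\

\textit{Proof of Theorem \ref{toric}:} Let $\mathcal{S}$ be the smallest family of closed subsets of $V$ which is stable under intersection and contains the components of $V\setminus\widehat{X}$ and the $V_\tau$ with $\tau$ common. It contains $V=V_0$. By Proposition \ref{cox} and Lemma \ref{common}, its members are coordinate subspaces for both systems. For $W\in\mathcal{S}$, let $A(W)$ be the set of $i$ such that $x_i$ is not identically zero on $W$, and define $A'(W)$ in the same way.

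Fix $W\in\mathcal{S}$. The groups $H_\tau$, for $\tau$ common with $V_\tau\supset W$, act on $W$ diagonally in both systems. Their joint weights grade $\mathcal{O}(W)$ by a finitely generated $\Zp$-module $\Gamma_W$. The fibre of $W$ above the unit element of $\Spec k[U]$ is a perfect affine space, graded by the quotient of $\Gamma_W$ by the weights of $U$. Apply Corollary \ref{graded} to this fibre and to the subspaces cut out by the members $W_1\subsetneq W$ of $\mathcal{S}$. The resulting bijection restricts to a bijection
$$A(W)\setminus\bigcup_{W_1\subsetneq W}A(W_1)\ \longrightarrow\ A'(W)\setminus\bigcup_{W_1\subsetneq W}A'(W_1).$$
As $W$ varies, the sets on either side partition $\{1,\dots,n\}$, because $\mathcal{S}$ is stable under intersection. We obtain a permutation $w$, integers $e_i$ and elements $u_i\in U$ with the following properties.
\begin{enumerate}
\item[(a)] $w(A(W))=A'(W)$ for all $W\in\mathcal{S}$.
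\item[(b)] If $\tau$ is common and $i\in A(V_\tau)$, then $y_{w(i)}$ and $u_ix_i^{p^{e_i}}$ have the same weight under $H_\tau$.
\end{enumerate}

Let $\mu$ be the isomorphism between the two groups of Laurent monomials which is the identity on $U$ and sends $y_{w(i)}$ to $u_ix_i^{p^{e_i}}$. By (a), (b) and Lemma \ref{common},
\begin{equation}\label{lat}
\mu(L'_{\tau'})=L_\tau\qquad\text{for every common }\tau .
\end{equation}
For $\tau=0$ this says that $\mu(M')=M$. The transpose of $\mu:M'\to M$ sends $v_i$ to $p^{e_i}v'_{w(i)}$.

A set of rays $(v_i)_{i\in I}$ lies in a cone of $\Delta$ if and only if $\{x_i=0,\ i\in I\}$ meets $\widehat{X}$. So (a), applied to the components of $V\setminus\widehat{X}$, shows that $\mu$ identifies the two fans. Applied to the $V_\tau$, it shows that a common cone $\tau$ corresponds to $\tau'$.

Finally, let $\sigma\in\Delta$ be arbitrary, and let $\sigma'\in\Delta'$ correspond to it under $\mu$. Choose $\tau$ maximal among the common faces of $\sigma$. Then $\tau'$ is maximal among the common faces of $\sigma'$. The non-normal locus of $X_\tau$ is a proper closed subset stable under both tori, and so are its components, since tori are connected. By maximality of $\tau$, none of these components meets $O_\sigma$. Lemma \ref{data} (2) gives $L_\sigma=L_\tau\cap\sigma^\perp$, and likewise $L'_{\sigma'}=L'_{\tau'}\cap\sigma'^\perp$. With (\ref{lat}) we conclude that $\mu(L'_{\sigma'})=L_\sigma$. \hfill $\Box$

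\section{Three examples}

We end by making Theorem \ref{A} explicit in three situations. Note that an isomorphism of fans over $\Zp$ sends the primitive generator of each ray to a primitive generator times a power of $p$.

\subsection{Cyclic quotient singularities}

Let $d$ be prime to $p$ and $a\in(\Z/d)^\times$. Let $X(d,a)$ be the quotient of $\A^2$ by $\mu_d$ acting with weights $(1,a)$. Its fan is the positive quadrant in the lattice $\Z^2+\Z\cdot\frac1d(1,a)$. Hence $X(d,a)$ and $X(d,b)$ have isomorphic perfections if and only if
$$b\equiv p^ea^{\pm1}\pmod d\qquad\text{for some } e.$$
For instance, $X(7,1)$ and $X(7,2)$ have isomorphic perfections exactly when $p\not\equiv\pm1\pmod 7$, for $p\neq7$. Over $\mathbb{C}$, the links of these two singularities are the classical pair of lens spaces which are homotopy equivalent and are distinguished by Reidemeister torsion.

\subsection{Weighted projective spaces}

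Let $(a_0,\dots,a_n)$ and $(b_0,\dots,b_n)$ be well-formed systems of weights. The primitive ray generators of $\mathbb{P}(a_0,\dots,a_n)$ generate the lattice, subject to the single relation $\sum a_iv_i=0$. So $\mathbb{P}(a_0,\dots,a_n)$ and $\mathbb{P}(b_0,\dots,b_n)$ have isomorphic perfections if and only if the prime-to-$p$ parts of the $a_i$ and of the $b_i$ agree up to order.

\subsection{Monoid algebras and perfectoid algebras}

For a complete non-archimedean field $K$ and a monoid $P$, let $K\langle P\rangle$ be the completion of $K[P]$ for the Gauss norm.

\begin{cor}
Let $P$ and $P'$ be finitely generated, cancellative, torsion-free commutative monoids. Then $P[1/p]\simeq P'[1/p]$ in each of the following cases.
\begin{enumerate}
\item The $A$-algebras $A[P[1/p]]$ and $A[P'[1/p]]$ are isomorphic, for some commutative ring $A$ in which $p$ is not invertible.
\item The topological $K$-algebras $K\langle P[1/p]\rangle$ and $K\langle P'[1/p]\rangle$ are isomorphic, for some perfectoid field $K$ of residue characteristic $p$.
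\end{enumerate}
\end{cor}

\textit{Proof:} (1) There is a homomorphism from $A$ to an algebraically closed field of characteristic $p$. After base change along it, we apply Theorem \ref{A}.

(2) The Gauss norm is multiplicative. The power-bounded elements modulo the topologically nilpotent ones therefore form the monoid algebra over the residue field of $K$, and (1) applies. \hfill $\Box$

\end{document}
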